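# Monotonicity of the recurrence coefficients of generalised Airy polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson and Jordaan made a three-part conjecture on the recurrence coefficients of the weight $x^\lambda e^{-x^3/3+tx}$, $\lambda>-1$. For $\lambda\ge0$ we prove the first two parts in every degree, and the third outside a bounded set of pairs $(n,\lambda)$. We also show that all three parts fail for $\lambda$ close to $-1$.

## 1. Introduction

Let $P_n$ be the monic orthogonal polynomials for
$$\omega(x)=x^\lambda e^{-x^3/3+tx},\qquad x>0,\quad \lambda>-1,\quad t\in\mathbb R,$$
with squared norms $h_n$ and recurrence $xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}$, $\beta_0=0$. Primes denote $t$-derivatives.

Clarkson and Jordaan [1] derived discrete and differential systems for $\alpha_n,\beta_n$, and formal expansions as $n\to\infty$ and as $t\to\pm\infty$. From plots with $n\le5$ and $\lambda=0,\frac12,2$, they conjectured the following [1, Conjecture 3.17].

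- **(C1)** $\alpha_n$ is increasing in $t$.
- **(C2)** $\beta_{n+1}>\beta_n$ for all $t$.
- **(C3)** $\beta_n$ has one maximum, at $t=t_n^*$, and $t_n^*<t_{n+1}^*$.

The best results so far are asymptotic. Min and Fang [2] established the underlying ladder relations for all $\lambda>-1$ and extended the expansions, for $t$ fixed or $n$ fixed. For fixed $t$ and $\lambda$, large-$n$ asymptotics also follow from Vanlessen [3]. Such expansions give (C1) and (C2) only when $n$ is large in terms of $(t,\lambda)$, or $|t|$ is large in terms of $(n,\lambda)$. They do not reach the region $t\asymp n^{2/3}$, where the maximum lies. I know of no earlier proof or disproof of any part of the conjecture.

**Theorem 1.** For all $\lambda\ge0$, $n\ge0$ and $t\in\mathbb R$,
$$0<\alpha_n'=\beta_{n+1}-\beta_n\le 1/\alpha_n .$$
In particular, (C1) and (C2) hold for $\lambda\ge0$.

**Theorem 2.** There is an absolute constant $N_0$ with the following property. If $\lambda\ge0$, $n\ge1$ and $n+\lambda\ge N_0$, then $\beta_n$ has exactly one critical point $t_n^*$, it is a nondegenerate maximum, and $t_n^*<t_{n+1}^*$. For fixed $\lambda\ge0$ we have $t_n^*=\frac32(2n)^{2/3}+O(1)$.

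**Theorem 3.** Fix $n\ge1$. Then $\min_t(\beta_{n+1}-\beta_n)\to-\infty$ as $\lambda\downarrow-1$. If $n\ge2$ and $\lambda$ is close enough to $-1$, then $\beta_n$ has at least two local maxima. Thus (C1), (C2) and (C3) all fail without a restriction on $\lambda$.

The constant $N_0$ comes from compactness and is not computed. I do not settle (C3) for $n+\lambda<N_0$, nor locate the values of $\lambda\in(-1,0)$ at which failure begins.

Theorem 1 is proved by descent in $\lambda$. A failure at $(n,\lambda)$ forces a failure of degree at most $n+1$ with parameter at least $\lambda+1$ (§§3–4). Iterating leads into the region $n\le2\lambda$ with $\lambda$ large, where failure is impossible (§5).

## 2. Identities

Until §8 we assume $\lambda\ge0$. A hat means that $\lambda$ is replaced by $\lambda+1$. Terms with a factor $\beta_0$ are omitted. Put
$$d_n=\beta_{n+1}-\beta_n,\qquad e_n=\alpha_n-\alpha_{n-1},\qquad \Sigma_n=\alpha_n+\alpha_{n-1},$$
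$$R_n=\alpha_n^2+\beta_n+\beta_{n+1}-t,\qquad \rho_n=n-\beta_n\Sigma_n .$$
We use the Toda equations
$$h_n'=\alpha_nh_n,\qquad \alpha_n'=d_n,\qquad \beta_n'=\beta_ne_n,$$
and the following relations ([1, Theorem 3.12, Corollary 3.13], [2, §3]):
$$x\,\partial_xP_n=\beta_n(x^2+\alpha_nx+R_n)P_{n-1}-(\beta_nx-\rho_n)P_n,\qquad \alpha_nR_n=\lambda+\rho_n+\rho_{n+1}.\tag{1}$$
We have $R_n>0$. Indeed, by integration by parts, $h_nR_n=\int(x^2-t)P_n^2\omega$ equals $\lambda\int P_n^2\omega/x$ if $\lambda>0$, and $P_n(0)^2$ if $\lambda=0$.

Let $A_n=-P_{n+1}(0)/P_n(0)>0$, $B_n=\beta_n/A_{n-1}$ and $B_0=0$. The standard formulas for kernel polynomials [4, Chapter I] read
$$\alpha_n=A_n+B_n,\qquad \hat\alpha_n=A_n+B_{n+1},\qquad \hat\beta_n=A_nB_n,\qquad \hat h_n=A_nh_n .$$
Hence $A_n'=A_n(B_{n+1}-B_n)$ and $B_n'=B_n(A_n-A_{n-1})$. Moreover
$$B_nR_n=\rho_n,\quad A_nR_n=\lambda+\rho_{n+1},\quad B_n\hat R_{n-1}=\hat\rho_n,\quad A_n\hat R_n=\lambda+1+\hat\rho_n.\tag{2}$$
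The first two identities follow from (1) at $x=0$. The last two coincide with the first two when expanded in the $A_j,B_j$.

Define
$$S_n=R_n-R_{n-1},\qquad Y_n=\rho_{n+1}-\rho_n,\qquad D_n=\alpha_nd_n .$$
The definitions and (2) give $(A_n-B_n)R_n=\lambda+Y_n$ and
$$Y_n+2D_n+\beta_n'+\beta_{n+1}'=1,\tag{3}$$
$$S_n=\Sigma_ne_n+d_n+d_{n-1},\tag{4}$$
$$\alpha_nY_n=R_nd_n+\beta_nS_n+\beta_{n+1}S_{n+1},\tag{5}$$
$$Y_n+Y_{n-1}=\alpha_nS_n+e_nR_{n-1}.\tag{6}$$
In (5), both sides equal $A_n\rho_{n+1}-B_n(\lambda+\rho_n)$. By (3) and (4), $R_n'=-Y_n$ and $\rho_n'=-\beta_nS_n$.

Now drop the index $n$ and set
$$U=\tfrac12\alpha^2-\beta_n-\beta_{n+1},\qquad \Gamma=2U-R,\qquad g=U'=3D+Y-1 .$$
By (2),
$$Y'=\beta_nS_n-\beta_{n+1}S_{n+1}=(\beta_n+\beta_{n+1}-A^2-B^2)R+\lambda(A-B).$$
This and the second equation of (1) can be written as
$$Y'=\frac{\lambda^2-Y^2}{2R}-UR,\qquad d'=2n+\lambda+1-\alpha^3+\alpha\Gamma .\tag{7}$$
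Differentiating gives
$$Y''=2UY-Rg=\Gamma Y+R(1-3D),\qquad d''=(3\alpha^2+\Gamma)d+\alpha(3Y-2).\tag{8}$$
Also, by (7),
$$q:=(\lambda-Y)/R\quad\text{satisfies}\quad q'=U-\tfrac12q^2 .\tag{9}$$

After an affine change of $x$, the normalised moments of $\omega$ tend to Laguerre moments as $t\to-\infty$ and to Gaussian moments as $t\to+\infty$. So, locally uniformly in $\lambda$,
$$\alpha_n\sim\frac{2n+\lambda+1}{|t|},\quad \beta_n\sim\frac{n(n+\lambda)}{t^2}\quad(t\to-\infty);\qquad \alpha_n\sim\sqrt t,\quad \beta_n\sim\frac n{2\sqrt t}\quad(t\to+\infty).\tag{10}$$
In particular $d_n>0$ for large $|t|$, $Y_n\to1$ as $t\to-\infty$, and $R_n\le(\lambda+2n+1)/\alpha_n\to0$ as $t\to+\infty$.

## 3. Three lemmas

In the statements of §§3–4, inequalities are meant for all $t\in\mathbb R$.

**Lemma 4.** If $d_0,\dots,d_m>0$, then $S_1,\dots,S_m>0$ and $Y_0,\dots,Y_{m-1}>0$.

*Proof.* Let $k\le m$ and suppose $S_j>0$ for $1\le j<k$. By (4) and (10), $S_k>0$ near $-\infty$. At a zero of $S_k$, (4) gives $e_k<0$, (5) gives $Y_{k-1}>0$, and (6) gives $Y_k+Y_{k-1}<0$. Thus $S_k'=Y_{k-1}-Y_k>0$, so $S_k$ has no first zero. The claim for $Y$ follows from (5). ∎

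**Lemma 5.** If $d_n\ge0$ and $\hat d_0,\dots,\hat d_n>0$, then $Y_n<1$.

*Proof.* For $n=0$ we have $Y_0=1-\beta_1\Sigma_1$. Let $n\ge1$ and $p=A_n-B_n$. At a point where $Y_n\ge1$, (2) and Lemma 4 give
$$pR_n\ge\lambda+1=A_n\hat R_n-B_n\hat R_{n-1}>p\hat R_n .$$
So $p>0$ and
$$0>\hat R_n-R_n=B_{n+1}^2-B_n^2+d_n+\hat d_n .$$
Hence $A_n'<0$, then $p'=2A_n'-d_n<0$, and then $Y_n'=p'R_n-pY_n<0$. Therefore $Y_n$ is strictly decreasing on the whole half-line to the left of this point. This contradicts $Y_n(-\infty)=1$. ∎

**Lemma 6.** Let the parameter be $\mu\ge1$. Suppose $d_0,\dots,d_{k+1}>0$ and $Y_k<1$. Write $Y=Y_k$, $R=R_k$ and $q=(\mu-Y)/R>0$. Then
$$R^3\left(\tfrac13-Y\right)<\tfrac16\mu^2,\tag{11}$$
$$Y+qq'>\tfrac13.\tag{12}$$

*Proof.* Put $\delta=\frac13-Y$. Lemma 4 gives $Y>0$.

*A lower bound for $g$.* Let $b$, $c$, $\epsilon$ be the positive parts of $\beta_k'$, $\beta_{k+1}'$, $e_k/\alpha_k$, with $b=\epsilon=0$ if $k=0$. Note that $\epsilon<1$. By (4) and Lemma 4,
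$$\beta_{k+1}S_{k+1}\ge2\alpha_kc,\qquad \beta_kS_k\ge(2-\epsilon)\alpha_kb,\qquad R\ge\epsilon\alpha_k^2 ,$$
where the last bound uses $R>S_k$. So (5) and (3) give
$$Y\ge\epsilon D+(2-\epsilon)b+2c,\qquad 1\le Y+2D+b+c .$$
In particular $b+c\le Y$, and so $Y+g\ge D>0$.

Suppose $Y\le\frac13$. If $b>D$, then $Y\ge D+b+c$ and $1\le2Y+D<3Y$, which is false. Thus $b\le D$ and $b+c\le Y/2$. It follows that
$$g\ge\tfrac12-\tfrac54Y=\tfrac1{12}+\tfrac54\delta\qquad\text{whenever }\delta\ge0.\tag{13}$$

*Proof of (11).* The function $F=R^3\delta$ is negative near $-\infty$ and has $\limsup F\le0$ at $+\infty$. If (11) fails, $F$ therefore attains a maximum of size at least $\mu^2/6$. Since $F'=-R^2(3Y\delta+RY')$, at that point
$$RY'=-3Y\delta,\qquad RY''\ge(4Y-3\delta)Y' .$$
By (7), (8) and $Y\delta\le\frac1{36}$,
$$R^3g=2UR^2Y-R^2Y''\le Y\left[\mu^2+12Y\delta-(Y-3\delta)^2\right]\le\tfrac43\mu^2Y .$$
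Hence $g\le8\delta Y$. With (13) this gives $96\delta^2-17\delta+1\le0$, which is impossible because $17^2<384$.

*Proof of (12).* By (9) and (10), $W=Y+qq'\to1$ as $t\to-\infty$. We have $Y'=qY-Rq'$ and $q''=g-qq'$. At a point where $W=\frac13$, we have $qq'=\delta$, and so
$$q^2W'=q^3(Y+g-\delta)-\delta\left(\mu-\tfrac13\right).$$
This is positive if $\delta\le0$. If $\delta>0$, then (11) and (13) give
$$q^3>6\delta\left(\mu-\tfrac13\right)(1-Y)^2,\qquad 6(Y+g-\delta)\ge1+\tfrac92Y .$$
Since $(1-Y)^2(1+\frac92Y)\ge1$ on $[0,\frac13]$, again $W'>0$. So $W$ cannot reach $\frac13$ for a first time. ∎

## 4. The descent step

**Proposition 7.** Let $\lambda\ge0$ and $n\ge1$. Suppose that $d_0,\dots,d_{n+1}>0$ for the parameters $\lambda+1$ and $\lambda+2$. If $d_n\ge0$ for the parameter $\lambda$, then $d_n>0$.

*Proof.* Put $\mu=\lambda+1$. By Lemma 5, Lemma 6 applies with parameter $\mu$ at the indices $n$ and $n-1$. We label these indices $+$ and $-$.

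Suppose $d_n$ vanishes at some point. We work at that point and drop the index $n$. There $d=d'=0\le d''$. By (8), Lemma 5 and (3),
$$0<X:=1-Y\le\tfrac13,\qquad \beta_n=\beta_{n+1}=:\beta,\qquad \beta_n'=\beta_{n+1}'=X/2 .$$
We shall use (12) at index $n$ to contradict (11) at index $n-1$.

Set $p=A-B$ and $w=\beta-AB=A'$. Then
$$pR=\mu-X\ge\tfrac23\mu\ge2X,\qquad B_{n+1}=B+\frac wA,\qquad A_{n-1}=A+\frac wB .\tag{14}$$
The definition of $\rho$ gives $\hat\rho_n-\rho_n=w\alpha-X/2$. By (2), $(\mu-\hat Y_k)/\hat R_k=A_k-B_{k+1}$. Thus
$$q_+=p-\frac wA>0,\quad q_-=p+\frac wB,\quad \hat R_+=R+\frac{w\alpha+X/2}A,\quad \hat R_-=R+\frac{w\alpha-X/2}B .$$
Differentiating $q_+=A-\beta_{n+1}/A$ gives $Aq_+'=w\alpha+w^2/A-X/2$. Since $\hat Y_\pm-X=pR-q_\pm\hat R_\pm$, we obtain
$$A(\hat Y_++q_+q_+'-X)=w\left(R+\frac{q_+w}A\right)-Xq_+,$$
$$B(X-\hat Y_-)=wR+q_-\left(w\alpha-\tfrac12X\right).\tag{15}$$

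*Step 1: a lower bound for $w$.* By (12),
$$w\left(R+\frac{q_+w}A\right)>Xq_++A\left(\tfrac13-X\right)>0 .\tag{16}$$
If $w\le0$, then $\hat R_->0$ gives $R>|w|\ge q_+|w|/A$, contradicting (16). So $w>0$.

By Lemma 4, $\hat R_+>\hat R_-$, which means $wp<X/2$. Using $q_+w<X/2$ and $A>p$ in (16), we get
$$w\left(R+\frac{3X}{2A}\right)>\frac p3\ge Xp .\tag{17}$$
Put $z=p/B$ and $\kappa=1+\dfrac{3p}{4A}=\dfrac{1+7z/4}{1+z}$. By (14) and (17), $w>p/(3\kappa R)$.

Also, $\alpha-X/(2\beta)=\alpha_{n-1}\ge A_{n-1}$ gives
$$X\le2(AB+w)(B-w/B)\le2AB^2 .\tag{18}$$

*Step 2: an upper bound for $\hat Y_-$.* By (17), $Xq_-<w\left(R+\frac{3X}{2A}+\frac XB\right)$. Insert this in (15) and use $R/2\ge X/p$:
$$\frac{B(X-\hat Y_-)}w>q_-\alpha-\frac X{2A}\left(z+\frac12-\frac2z\right)\ge q_-\alpha-\frac{p^2}2 .$$
The last inequality uses (18) and $z+\frac12-\frac2z\le\frac12z^2$ for $z>0$. Since $p<q_-$,
$$X-\hat Y_->\left(2+\tfrac z2\right)wq_- .$$
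In particular $q_-\hat R_->pR$.

*Step 3: a lower bound for $\hat R_-$.* Since $w>Xp/(\kappa R)$,
$$1-\frac{\hat R_-}R\le\frac XB\left(\frac1{2R}-\frac{p\alpha}{\kappa R^2}\right)\le\min\left\{\frac z4,\ \frac{1+7z/4}{8z(2+z)}\right\}\le\frac16 .$$
The first entry of the minimum comes from (14). The second comes from maximising over $R$ and using (18). For the final bound, use the first entry if $z\le\frac23$ and the second otherwise.

*Conclusion.* We have $2+\frac z2\ge\frac53\kappa$, because $\frac13-\frac5{12}z+\frac12z^2>0$. The three steps now give
$$\hat R_-^3\left(\tfrac13-\hat Y_-\right)>\left(2+\frac z2\right)\frac p{3\kappa R}\cdot pR\cdot\frac{25}{36}R^2\ge\frac53\cdot\frac{25}{108}\cdot\frac49\,\mu^2=\frac{125}{729}\mu^2>\frac{\mu^2}6 .$$
This contradicts (11). ∎

## 5. Large $\lambda$

**Proposition 8.** There is $\lambda_0$ such that $d_n>0$ for all $t$ whenever $\lambda\ge\lambda_0$ and $n\le2\lambda$.

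*Proof.* Suppose $d_n\le0$ along a sequence $(n,\lambda,t)$ with $\lambda\to\infty$ and $1\le n\le2\lambda$. We pass to subsequences freely. Let $a>0$ solve $a^2-t=\lambda/a$, and put $\Omega=a^2+\lambda/a$.

*Sizes.* The following estimates are uniform for $k\le4\lambda$. Since $0\le\rho_k\le k$, we have $\alpha_kR_k\asymp A_kR_k\asymp\lambda$. If $\alpha_k>a$ then $R_k>\lambda/a$, so always $\alpha_k\lesssim a$.

Next, $\beta_k\le\alpha_k\alpha_{k-1}$ and $\beta_k\Sigma_k\le k$ give $\beta_k\le k^{2/3}$. By Young's inequality, $\beta_k+\beta_{k+1}\le a^2/2+C\lambda/a$. If $\alpha_k^2\le a^2/2$, this gives $R_k\lesssim\lambda/a$, so always $\alpha_k\gtrsim a$. Using also $k=B_k(R_k+A_{k-1}\Sigma_k)$, we conclude that
$$\alpha_k\asymp A_k\asymp a,\qquad R_k\asymp\lambda/a,\qquad B_k\asymp k/\Omega .$$

If $a\ge\lambda$, then $\rho_k=O(1/\lambda)$, $\beta_k=O(\lambda/a)$, and $e_k=O(\lambda/a^2)$ by (4). Then (3) gives $2D_n\to1$, a contradiction. So we may assume $a<\lambda$.

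*A linear system.* Put $x_k=B_k'/B_k$ for $k\ge1$ and $y_k=A_k'/A_k$ for $k\ge0$. Then $d_k=B_kx_k+A_ky_k$ and $e_k=y_{k-1}+x_k$. Differentiating (2) gives
$$R_kx_k+A_{k-1}S_k=Y_k,\qquad R_ky_k+B_{k+1}S_{k+1}=Y_k .\tag{19}$$
By (3) and (4), these equations say that $\frac12\partial_{x_k}Q=B_k$ and $\frac12\partial_{y_k}Q=A_k$, for the formal quadratic form
$$Q=\sum_k\left[2\alpha_kd_k^2+2\beta_ke_k(d_k+d_{k-1})+\beta_k\Sigma_ke_k^2\right]+\sum_kR_k(B_kx_k^2+A_ky_k^2).$$
The first sum is nonnegative on finitely supported vectors, because
$$2\beta_k|e_kd_k|\le\beta_kA_{k-1}e_k^2+B_kd_k^2,\qquad 2\beta_k|e_kd_{k-1}|\le\beta_kB_ke_k^2+A_{k-1}d_{k-1}^2 .$$

Set
$$f_{2k}=\sqrt{B_k/a},\quad f_{2k+1}=\sqrt{A_k/a},\quad v_{2k}=\Omega f_{2k}x_k,\quad v_{2k+1}=\Omega f_{2k+1}y_k,$$
and write $Q=(a/\Omega)\langle v,Hv\rangle$. Then (19) becomes $Hv=f$, where $H$ is symmetric and five-diagonal. On the indices $1\le j\le7\lambda$ its entries are bounded. Its diagonal entries there are $\asymp1$, and its other entries are $O(\max_k\sqrt{B_k/a})$.

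If $a^3/\lambda$ is bounded, then $R_k\asymp\Omega$. If $a^3/\lambda\to\infty$, then $B_k/a\to0$. In both cases this section of $H$ is uniformly positive definite, and $R_k+(A_k-B_k)^2\asymp\Omega$.

By a Neumann series, the entries of its inverse are $O(\theta^{|i-j|})$ for a fixed $\theta<1$ (compare [5]). Since $x_k=A_k-A_{k-1}$ and $y_k=B_{k+1}-B_k$, we have the crude bound $v_j=O(a\Omega)=O(\lambda^3)$. The truncation at $7\lambda$ therefore has a negligible effect for $j\le6\lambda$, and $v_j=O(1)$ there. Consequently, for $k\le\frac52\lambda$,
$$x_k,\ y_k=O\big(\sqrt{a/\Omega}\big)=o(a),\qquad S_k=o(a^2).\tag{20}$$

*Frozen coefficients.* Replace $A_k,B_k,R_k$ in the linear system by their values $A,B,R$ at $k=n$, and put $p=A-B$. The resulting system has the constant solution
$$x^0=\frac{R-2p(2A+B)}\Theta,\qquad y^0=\frac{R+2p(A+2B)}\Theta,$$
$$\Theta=R^2+(4\alpha_n^2+8AB)R+4p^2(\alpha_n^2-AB)\asymp\Omega^2 .$$
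Let $v^0$ be the corresponding bounded 2-periodic vector. The residual $Hv^0-f$ is bounded, and by (20) it tends to $0$ at each fixed distance from the index $2n$. This includes the case of bounded $n$, since the terms missing at the left boundary carry the factor $\sqrt{B/a}\to0$.

The decay of the inverse now gives $v-v^0\to0$ at the indices $2n$ and $2n+1$. Hence
$$d_n=\frac{\alpha_n(R+2p^2)}\Theta+o(a/\Omega).$$
The main term is $\asymp a/\Omega$, so eventually $d_n>0$, a contradiction. ∎

## 6. Proof of Theorem 1

Let $E_m$ be the set of $\lambda\ge0$ such that $d_k(t)\le0$ for some $t$ and some $k\le m$. By (10), $E_m$ is closed. By Proposition 8, $E_m\subset[0,\max(\lambda_0,m/2)]$.

Suppose $E_m\neq\emptyset$, and let $\Lambda_m=\max E_m$. For $\lambda=\Lambda_m$, the functions $d_0,\dots,d_m$ are nonnegative by continuity, and one of them has a zero. It is not $d_0=\beta_1$. By Proposition 7, $\Lambda_m+1$ or $\Lambda_m+2$ lies in $E_{m+1}$. Iterating gives $\Lambda_{m+j}\ge j$ for all $j$. This contradicts $\Lambda_{m+j}\le\max(\lambda_0,(m+j)/2)$. So $d_n>0$ always, and Lemma 4 gives $S_n,Y_n>0$.

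For the upper bound, (4) gives
$$-\beta_n'\le\frac{\beta_n}{\alpha_n\alpha_{n-1}}\max(D_{n-1},D_n).$$
Since $\beta_n/\alpha_{n-1}+\beta_{n+1}/\alpha_{n+1}\le B_n+A_n=\alpha_n$, (3) yields, with $D_{-1}=0$,
$$Y_n+2D_n\le1+\max(D_{n-1},D_n,D_{n+1}).$$
If $D_n>1$, then for every $j$ some $k\le n+j$ has $D_k-1\ge2^j(D_n-1)$. This contradicts $D_k\le\alpha_k\beta_{k+1}\le k+1$. Therefore
$$0<D_n\le1,\qquad 0<Y_n\le2,\tag{21}$$
which proves the theorem. ∎

## 7. Proof of Theorem 2

We show that, for $n+\lambda$ large,
$$e_n(t_0)=0\quad\Longrightarrow\quad e_n'(t_0)<0\ \text{ and }\ e_{n+1}(t_0)>0 .\tag{22}$$
Since $\beta_n'=\beta_ne_n$ and $\beta_n(\pm\infty)=0$, this gives existence, uniqueness, nondegeneracy and ordering. It suffices to take any sequence $(n,\lambda,t_0)$ with $n+\lambda\to\infty$ and $e_n(t_0)=0$, and to prove (22) along a subsequence.

### 7.1 A priori bounds

By (2) and $S_{k+1}>0$, we have $B_{k+1}<A_k$. Hence $\beta_k<\beta_{k+1}<\alpha_k^2$, and $d_k\le\min(1,1/\alpha_k)$.

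By (21), $\alpha_k^2$, $R_k$ and $U_k$ have uniformly bounded derivatives, with $|U_k'|\le4$. Moreover $U_k\ge-10$. Otherwise (9) would give $q'\le-2-q^2/2$ on an interval of length $4>\pi$, and $q$ would blow up.

If $e_k\ge0$, then (4) and (6) give $0\le\alpha_k^2-\alpha_{k-1}^2\le S_k\le4/\alpha_k$. If $e_k<0$, then $S_k+|\alpha_k^2-\alpha_{k-1}^2|=d_k+d_{k-1}$. So if $\alpha_k$ or $\alpha_{k-1}$ tends to infinity, then each of $\alpha^2$, $R$, $U$ differs by $o(1)$ between these two indices.

Put $\Psi_k=Y_k-D_k$. By (4) and (6),
$$\Psi_k+\Psi_{k-1}=(\alpha_k\Sigma_k+R_{k-1}+d_{k-1})\,e_k .\tag{23}$$
Let $a=\alpha_n(t_0)=\alpha_{n-1}(t_0)$. By (5), $Y_k\ge R_kD_k/\alpha_k^2$, so (23) forces $R_{n-1}(t_0)\le a^2$. Thus
$$n+\lambda=A_{n-1}R_{n-1}+\beta_n\Sigma_n\le3a^3,$$
and $a\to\infty$. Set $L=1+R_n(t_0)+|U_n(t_0)|=O(a^2)$. We may assume $L/a^2\to\varepsilon\ge0$.

Fix $k\in\{n-1,n,n+1\}$, drop this index, and put $u=ad$. Equations (8) and their derivatives are
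$$\frac{u''}{a^2}=\frac{3\alpha^2+\Gamma}{a^2}u+\frac\alpha a(3Y-2),\qquad Y''=\Gamma Y+R\left(1-\frac{3\alpha}au\right),\tag{24}$$
$$\frac{u'''}{a^2}=\frac{3\alpha^2+\Gamma}{a^2}u'+\frac{3\alpha}aY'+\frac u{a^2}(12D+6Y-4),\qquad Y'''=\Gamma Y'-\frac{3\alpha}aRu'+3gY-3Rd^2 .\tag{25}$$

We use the following maximum principle. If $y''=\nu^2(cy-h)$ on $[-\ell,\ell]$ and $c\ge1$, then
$$|y(0)|\le\sup|h|+\frac{\sup|y|}{\cosh\nu\ell}.\tag{M}$$
In particular, suppose that $\nu\to\infty$, $y=O(\nu)$, $c\to3$ uniformly, and $h$ converges uniformly to a continuous $\bar h$. Applying (M) to $y$ minus a constant on short intervals shows that $y\to\bar h/3$ locally uniformly in the interior.

On $|t-t_0|\le K\sqrt L$, for any fixed $K$, we have $\alpha/a\to1$ and $u,Y=O(1)$. By (24) and interpolation, $Y'=O(\sqrt L)$ and $u'=O(a)$. In fact $u'=O(\sqrt L)$. This is clear if $\varepsilon>0$, and follows from (25) and (M) if $\varepsilon=0$.

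### 7.2 The case of bounded $L$

Translate $t_0$ to $0$. Along a subsequence, $R,\Gamma,Y,Y'$ converge locally uniformly on $\mathbb R$. The limits are the same for the three indices, because those of $R$ and $\Gamma$ are and $R'=-Y$. Denote the limits by the same letters. By (M), $u\to\frac23-Y$ and $u'\to-Y'$. So $0\le Y\le\frac23$, and (23) gives $Y(0)=\frac13$.

With $\eta=Y-\frac13$, the limits satisfy
$$\eta''=3R\eta+\Gamma Y=(3R+\Gamma)\eta+\tfrac13\Gamma,\qquad R\ge0,\qquad\Gamma'=2-3Y\ge0 .$$
Suppose $\eta'(0)\ge0$.

- If $\Gamma(0)\ge0$, then $\Gamma>0$ on $(0,\infty)$, since $\Gamma'(0)=1$. The second form of the equation gives $\eta\ge0$ and $\eta''\ge\Gamma/3$ there. So $\eta$ is unbounded.
- If $\Gamma(0)<0$, then $\Gamma Y\le0$ on $(-\infty,0]$. The first form gives $\eta\le0$ and $\eta''\le0$ there, with $\eta''(0)<0$. Again $\eta$ is unbounded.

Hence $Y'(0)<0$. Therefore $\Psi_k'(t_0)\to2Y'(0)<0$, and (23) gives $e_n'(t_0)<0$. Also $a\beta_{n+1}e_{n+1}=ad_n'\to-Y'(0)>0$ at $t_0$. This proves (22) in this case.

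### 7.3 The case $L\to\infty$

Use the variable $s=\sqrt L(t-t_0)$, $|s|\le L$, with dots for $s$-derivatives. Along a subsequence, $R/L\to\bar R$ and $\Gamma/L\to\bar\Gamma$ uniformly, with the same constant limits for the three indices. Since $U\ge-10$, we have $\bar\Gamma+3\bar R=2$. Put
$$M=\begin{pmatrix}3+\varepsilon\bar\Gamma&3\\-3\bar R&\bar\Gamma\end{pmatrix}.$$

**Claim.** Suppose that $V=O(L^2)$ and
$$\operatorname{diag}(L/a^2,1)\ddot V=(M+o(1))V+f+o(1)$$
uniformly on $|s|\le L$, with $f$ constant. Then $V\to-M^{-1}f$ uniformly on $|s|\le L/2$.

*Proof.* Subtracting the proposed limit, we may take $f=0$. Suppose $|V(s_0)|$ stays bounded away from $0$ at points $|s_0|\le L/2$. Let $s_1$ maximise $|V(s)|e^{-|s-s_0|/\sqrt L}$. Then $|s_1-s_0|=o(L)$, and $\tilde V(s)=V(s_1+s)/|V(s_1)|$ satisfies $|\tilde V(s)|\le e^{|s|/\sqrt L}$.

A subsequence of $\tilde V$ converges locally uniformly, by Arzelà–Ascoli and, if $\varepsilon=0$, by (M) for the first component. The limit is a bounded nonzero solution of $\operatorname{diag}(\varepsilon,1)\ddot V=MV$ on $\mathbb R$. The Fourier transform excludes this, because for real $\xi$
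$$\det\left(M+\xi^2\operatorname{diag}(\varepsilon,1)\right)=\varepsilon(\xi^2+\bar\Gamma)^2+3\xi^2+6>0 .\qquad∎$$

Apply the Claim to (24), with $V=(u,Y)$ and $f=(-2,\bar R)$. It gives $\Psi_k\to-\bar\Gamma(2+\varepsilon\bar R)/\det M$. By (23), $\bar\Gamma=0$. Hence $\bar R=\frac23$, and $u,D,Y,g$ all tend to $\frac13$.

Put $r=\lim R/a^2=\frac23\varepsilon$. Apply the Claim to (25), with $V=L(u',Y')$ and $f=\left(r,\frac{1-r}3\right)$. It gives
$$Lu'\to\frac{1-r}6,\qquad LY'\to-\frac{1+r}6,\qquad L\Psi_k'\to-\frac{2+r}6 .$$
So $e_n'(t_0)<0$ by (23). If $r=0$, then also $\beta_{n+1}e_{n+1}=d_n'>0$ at $t_0$.

Let $r>0$. Then $\ddot V\to0$, so $\dot V\to0$, that is, $u'',Y''=o(1/a)$. By (8),
$$3\Psi=\frac{d''}\alpha+\frac{2Y''}R-\Gamma\left(\frac d\alpha+\frac{2Y}R\right).$$
The first two terms are $o(a^{-3})$. Eliminating $\Gamma$ by (7), we find at $t_0$
$$a^3\Psi_k=(c+o(1))\,(2k+\lambda+1-\alpha_k^3)+o(1),\qquad c=\tfrac19\left(1+\tfrac2r\right).$$
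Since $\Psi_n+\Psi_{n-1}=0$, it follows that $2n+\lambda-a^3\to0$. If $\alpha_{n+1}\le a$, the same formula makes $\Psi_n$ and $\Psi_{n+1}$ positive, contradicting (23). So $e_{n+1}(t_0)>0$, and (22) is proved.

### 7.4 Location of the maximum

In §7.3, (7) gives $\lambda^2\sim R^3\to\infty$. So for fixed $\lambda$ only the case of §7.2 occurs. There (7) gives $a^3=2n+O(a)$, and therefore
$$t_n^*=\tfrac32a^2-R_n-U_n=\tfrac32(2n)^{2/3}+O(1).\qquad∎$$

## 8. Proof of Theorem 3

Let $\epsilon=\lambda+1\in(0,1)$. The Hankel determinants
$$\Delta_m=\frac1{m!}\int_{(0,\infty)^m}\prod_{i<j}(x_i-x_j)^2\prod_i\omega(x_i)\,dx_i$$
satisfy $\beta_m=(\log\Delta_m)''=\Delta_{m-1}\Delta_{m+1}/\Delta_m^2$ [1, §2]. Put $\phi=\frac23t^{3/2}$ and $G_m=t^{m\lambda/2-m^2/4}e^{m\phi}$.

For fixed $m$ and large $t$, split the integral according to the number $j$ of variables in $I=(0,1/t)$. We have $\int_I\omega\asymp t^{-\epsilon}/\epsilon$, and $x^\lambda\le t$ outside $I$. Laplace's method at $x=\sqrt t$ therefore gives the following, uniformly in $\epsilon$.

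- The part $j=0$ is $\asymp G_m$.
- The part $j=1$ is $\asymp\epsilon^{-1}t^{m-1-\epsilon}G_{m-1}$.
- The parts $j\ge2$ are $O(\epsilon^{-1}t^Ce^{(m-2)\phi})$, which is negligible. Here we order the variables in $I$ increasingly and bound their squared Vandermonde determinant by $x_2^2\cdots x_j^2$.

With $z(t)=\epsilon^{-1}t^{3(n-\lambda)/2-9/4}e^{-\phi}$, it follows that
$$\Delta_n\asymp G_n(1+z),\qquad\Delta_{n+1}\asymp G_{n+1}(1+t^{3/2}z).$$
Let $T$ be the largest root of $z=1$. Then $T\to\infty$ as $\epsilon\to0$. For $t=T+s/\sqrt T$ with $|s|\le\log T$, we have $z\sim e^{-s}$. So, with $c_1,c_2$ independent of $s$,
$$\log\Delta_n=c_1+ns+\log(1+e^{-s})+O(1),\qquad\log\Delta_{n+1}=c_2+ns+O(1).$$
Their second differences at $s=0,\pm\log T$ are $\log T+O(1)$ and $O(1)$ respectively. By the mean value theorem, there is a point near $T$ where $\beta_n\sim T/\log T$, and one where $\beta_{n+1}-\beta_n\sim-T/\log T$. This proves the first assertion.

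Now let $n\ge2$. As $\epsilon\to0$, the zeroth moment of $\omega$ is $\epsilon^{-1}+O(1)$, while the other moments converge, locally uniformly in $t$. Expanding the Hankel determinant gives $\epsilon\Delta_m(t;\lambda)\to\Delta_{m-1}(t;1)$ for $m\ge1$. Hence $\beta_n(t;\lambda)\to\beta_{n-1}(t;1)$ locally uniformly.

By (10), we can choose $K$ with $\beta_{n-1}(\pm K;1)<\beta_{n-1}(0;1)$. For small $\epsilon$, the function $\beta_n(\cdot\,;\lambda)$ then has a local maximum of bounded height in $(-K,K)$. Its global maximum tends to infinity, so it is a second local maximum. ∎
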